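\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\bS}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\leW}{\leq_{\mathrm{W}}}
\newcommand{\rhoH}{\rho_{\mathrm{H}}}
\newcommand{\rhoS}{\rho_{\mathrm{sol}}}
\newcommand{\person}[1]{\textsc{#1}}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{myclaim}[theorem]{Claim}{\bfseries}{\itshape}

\begin{document}
\title{Which Encodings of the Reals Force Continuity?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Ziegler proved that a computable real function has to be continuous
even if argument and value are encoded as finitely iterated limits.
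We prove this for \emph{every} Borel encoding of $\IR$ in which one can
subtract, halve, and take limits of fast convergent sequences.
None of the four hypotheses can be omitted.
For encodings which also support multiplication and division we show:
\begin{itemize}
\item the functions computable relative to an oracle either are
  exactly the continuous ones or include all Borel functions;
\item the analytic encodings are, up to continuous translation,
  exactly the levels of Ziegler's hierarchy extended through the
  countable ordinals;
\item under the Axiom of Determinacy all these encodings form a single
  well-ordered hierarchy, and discontinuous functions can be evaluated
  precisely on its levels of uncountable cofinality.
\end{itemize}
\end{abstract}

\section{Motivation}
A Type-2 Machine has access to a real number $x$ only through a name,
typically a rational sequence $(q_n)$. Here are four ways in which such
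a sequence may describe $x$:

\smallskip\noindent
\begin{tabular}{r@{\;\,}l}
$\rho$: & $|x-q_n|\leq2^{-n}$ for all $n$;\\
$\rhoH$: & $|x-q_n|\leq2^{-n}$ for all but finitely many $n$;\\
$\rho_<$: & $x=\sup_n q_n$;\\
$\rho^{(d)}$: & $x=\lim_{n_1}\cdots\lim_{n_d}q_{\langle n_1,\ldots,n_d\rangle}$,
  written $\rho'$ and $\rho''$ for $d=1,2$.
\end{tabular}

\smallskip\noindent
With respect to $\rho$, computable functions are continuous
\cite[Theorem~4.3.1]{Weihrauch}. \person{Brattka} and \person{Hertling}
\cite{BH} obtained the same conclusion for $\rho'$. \person{Ziegler}'s
\emph{First Main Theorem of Real Hypercomputation}
\cite[Theorem~11]{Z1} gives it for $\rho''$, together with one-sided
variants, and his subsequent paper \cite[Section~2.5]{Z2} covers all
finite $d$. \person{Brattka} \cite{Galois} later showed that computing
with one limit on both sides amounts to computing relative to the
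Halting Problem.

In contrast, Heaviside's function $h$, with $h(x)=1$ for $x>0$ and
$h(x)=0$ otherwise, is computable with respect to both $\rhoH$ and
$\rho_<$ \cite{Z1}. These two encodings lie between $\rho$ and $\rho'$.
So the amount of information in a name does not decide the matter, and
we ask:

\begin{question}
Which properties of an encoding of $\IR$ force all computable functions
to be continuous?
\end{question}

Our answer is in terms of the arithmetic which the encoding supports.
The form of the names plays no role in it.

\subsection{Summary}
Section~\ref{secRepr} introduces \emph{linear} representations, which
support subtraction, halving and fast limits, and \emph{field}
representations, which also support multiplication and division.

Section~\ref{secCont} extends Ziegler's continuity theorem from the
sequence $\rho,\rho',\ldots$ to all Borel linear representations
(Theorem~\ref{thFirst}). Examples show each hypothesis to be necessary.
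For field representations we then remove the Borel hypothesis and obtain
a dichotomy (Theorem~\ref{thSecond}). Among those which evaluate a
discontinuous function there is a least one, and it is co-analytic.

Section~\ref{secHier} classifies the analytic field representations
(Theorem~\ref{thThird}). \person{Hertling} \cite{Hertling} had
characterized $\rho$ by the field operations, fast limits, and
semi-decidability of ``$<$''. Our result says what becomes of the
topological version of this characterization when the order is left out.

Section~\ref{secBeyond} turns to arbitrary field representations.
Continuity is still necessary whenever the representation is built from
a total encoding of bits, however complicated. Under determinacy the
converse holds as well, and we determine exactly where continuity fails
(Theorem~\ref{thFourth}).

\smallskip
The classifications have close relatives in descriptive set theory.
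\person{Debs} and \person{Saint Raymond} \cite{DSR} proved that limits
of continuous functions along an analytic filter yield exactly one Baire
class. \person{Day}, \person{Downey} and \person{Westrick} \cite{DDW}
matched the parallelized continuous Weihrauch degrees of Baire functions
with the iterated jumps, and \person{Kihara} \cite{Kihara} showed such
degrees to be well-ordered under determinacy. Transfinite jump operators
on representations appear in \cite{deBrecht}. What we add is that the
field axioms alone place a representation on such a scale, and the
determination of the levels which force continuity.

\section{Arithmetic on Represented Reals}\label{secRepr}
\subsection{Type-2 Theory of Effectivity}
We take names from Baire space $\Baire=\IN^\IN$, and
$\langle\cdots\rangle$ denotes the usual finite and countable tupling.
A \emph{representation} is a partial surjection
$\delta:\subseteq\Baire\to\IR$. For partial real-valued functions $u,v$
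on $\Baire$ we write $u\preceq v$ if $u=v\circ F$ for some continuous
$F:\dom u\to\dom v$, and $u\equiv v$ if $u\preceq v\preceq u$.

Call $f:\IR\to\IR$ \emph{$(\delta\to\gamma)$--realizable} if
$f\circ\delta\preceq\gamma$, and \emph{$\delta$--realizable} if this
holds with $\gamma=\delta$. Partial operations with finitely or
countably many arguments are treated by tupling names. Realizable means
the same as computable relative to some oracle; cf.\
\cite[Lemma~8]{Z1}. Our necessary conditions thus apply to computation
both with and without oracles.

For $D\subseteq\Baire$ put
\begin{gather*}
C_\delta(D):=\{u:D\to\IR\mid u\preceq\delta\},\\
\Sigma_\delta(D):=\big\{\{u>0\}\mid u\in C_\delta(D)\big\},\qquad
\Delta_\delta(D):=\{A\subseteq D\mid\chi_A\in C_\delta(D)\},
\end{gather*}
where $\chi_A$ is the characteristic function. We omit $D$ when
$D=\Baire$. These classes are stable under continuous substitution, and
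$C_\delta(D)$ contains all locally constant functions. An operation is
$\delta$--realizable iff every $C_\delta(D)$ is closed under its
pointwise application. (For ``if'', let $D$ consist of all names of
admissible argument tuples.)

\subsection{Linear and Field Representations}
Let $\Lim$ be the partial operation which maps $(x_n)$ to $x$ provided
that $|x-x_n|\leq2^{-n}$ for all $n$.

\begin{definition}
A representation $\delta$ is
\begin{enumerate}
\item[a)] \emph{linear} if subtraction, $x\mapsto x/2$, and $\Lim$ are
  $\delta$--realizable;
\item[b)] a \emph{field representation} if moreover multiplication and
  $0\neq x\mapsto1/x$ are $\delta$--realizable;
\item[c)] \emph{Borel} if $\delta^{-1}[V]$ is relatively Borel in
  $\dom\delta$ for every open $V\subseteq\IR$.
\end{enumerate}
A $\delta_<$--name of $x$ is a sequence of $\delta$--names of reals with
supremum $x$.
\end{definition}
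Item c) puts no restriction on $\dom\delta$. By Lusin's Separation
Theorem \cite[14.7]{Kechris}, it holds whenever $\delta$ has an analytic
graph.

If $\delta$ is linear, then $C_\delta(D)$ is an additive group closed
under dyadic rational multiples and uniform limits. It therefore
contains all real multiples of its bounded members. It also contains all
continuous functions, as these are uniform limits of locally constant
ones. In particular $\rho\preceq\delta$.

For field representations, $C_\delta(D)$ is a complete ordinary function
system in the sense of \person{Hausdorff}. The next lemma is essentially
his description of such systems \cite[Chapter~IX]{Hausdorff}. For a class
$\mathcal S$ of sets, call $u$ \emph{$\mathcal S$--measurable} if
$u^{-1}[V]\in\mathcal S$ for all open $V\subseteq\IR$.

\begin{lemma}\label{lemH}
Let $\delta$ be a field representation and $u:D\to\IR$.
\begin{enumerate}
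\item[a)] $\Sigma_\delta(D)$ contains the relatively open sets and is
  closed under finite intersections and countable unions.
\item[b)] $u\preceq\delta$ iff $u$ is $\Sigma_\delta(D)$--measurable.
  Hence continuous real functions are $\delta$--realizable, and
  $A\in\Delta_\delta(D)$ iff $A,D\setminus A\in\Sigma_\delta(D)$.
\item[c)] $u\preceq\delta_<$ iff $\{u>r\}\in\Sigma_\delta(D)$ for all
  $r\in\IR$.
\end{enumerate}
Conversely, $\delta$ is a field representation if each $C_\delta(D)$ is
the set of measurable functions for some class closed under finite
intersections and countable unions.
\end{lemma}
\begin{proof}
a) By the Weierstra\ss{} Theorem, $C:=C_\delta(D)$ is closed under
applying continuous functions to its bounded members. Replacing $v\in C$
by $\max\{0,v/(1+v^2)\}$ shows that every set in $\Sigma_\delta(D)$ is
$\{w>0\}$ for some $w\in C$ with $0\leq w\leq1$. Call such a $w$ a
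\emph{witness} of the set. Products witness intersections, and
$\sum_{n\geq1}2^{-n}w_n$ witnesses a union. Open sets are countable
unions of clopen ones.

b) Necessity follows from a). Let $u$ be measurable and bounded. Cover
its range by finitely many open intervals $V_i$ of length $\varepsilon$
with midpoints $c_i$, and let $w_i$ witness $u^{-1}[V_i]$. Then
$\sum c_iw_i/\sum w_i\in C$ is within $\varepsilon$ of $u$. Hence
$u\in C$. An arbitrary measurable $u$ is the quotient of the bounded
measurable functions $u/(1+u^2)$ and $1/(1+u^2)$.

c) Necessity again follows from a). Conversely let $w_r$ witness
$\{u>r\}$ for $r\in\IQ$, and put $m:=-1/\sum_{n\geq1}2^{-n}w_{-n}\in C$.
If $n\geq1$ is least with $u(p)>-n$, then
$m(p)\leq-2^{n-1}\leq-n<u(p)$. Therefore
\[ u\;=\;\sup\nolimits_{r\in\IQ,\,k\in\IN}\;
   \big(m+(r-m)\cdot\min\{1,kw_r\}\big). \]

For the last statement, measurability is preserved by continuous
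operations with finitely many arguments. And if $u=\Lim(u_n)$, then
$u(p)\in V$ iff for some $n$ the value $u_n(p)$ lies in the open set
$\{y\mid[y-2^{-n},y+2^{-n}]\subseteq V\}$.
\qed\end{proof}

\subsection{Examples of Field Representations}
\begin{example}[Transfinite levels]\label{exAlpha}
Let $(I_n)$ enumerate the bounded rational open intervals. For
$\alpha<\omega_1$ fix a $\bS{1+\alpha}$--complete
$U_\alpha\subseteq\Baire$. A $\rho^{(\alpha)}$--name of $x$ is a tuple
$\langle p_0,p_1,\ldots\rangle$ such that
$p_n\in U_\alpha\Leftrightarrow x\in I_n$ for all $n$. Completeness of
$U_\alpha$ yields
\begin{equation}\label{eqAlpha}
u\preceq\rho^{(\alpha)}\quad\Longleftrightarrow\quad
u\text{ is $\bS{1+\alpha}$--measurable on its domain.}
\end{equation}
So $\rho^{(\alpha)}$ is a field representation with Borel graph; it is
the $\bS{1+\alpha}$--admissible representation of \cite{dBY}. These
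representations increase strictly with $\alpha$ because the Borel
hierarchy does. For finite $\alpha=d$, the encoding by $d$ limits also
satisfies (\ref{eqAlpha}), by the Lebesgue--Hausdorff Theorem
\cite[24.3, 24.10]{Kechris}. Our notation is thus consistent up to
$\equiv$.
\end{example}

\begin{example}[Filter limits]\label{exFilter}
Let $\mathcal F$ be a proper filter on $\IN$ containing the cofinite
sets. A $\rho_{\mathcal F}$--name of $x$ is a rational sequence converging
to $x$ along $\mathcal F$. The field operations can be performed
termwise, with $1/0:=0$. Given names $(q_{k,n})_n$ of $x_k$, a name of
$\Lim(x_k)$ is
\[ n\;\mapsto\;q_{0,n}+\sum\nolimits_{k<n}c_k(q_{k+1,n}-q_{k,n}), \]
where $c_k$ truncates its argument to $[-2^{1-k},2^{1-k}]$. Indeed the
part with $k<K$ converges to $x_K$ along $\mathcal F$, and the remainder
is at most $2^{2-K}$ in absolute value.
\end{example}

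\begin{example}[Infinite terms]\label{exTerm}
Consider well-founded terms built from rational constants by
subtraction, multiplication, inversion, and the unrestricted operation
$\lim$ with countably many arguments. A term is coded by its root label
followed by the tuple of codes of its immediate subterms. It is a
$\rho^*$--name of its value if all its subterms have a value. The field
operations and $\lim$ are $\rho^*$--computable by adding a new root. So
is Heaviside's function, because
\[ h(x)=\lim_n\frac{z^n}{z^n+n}\qquad\text{for }z:=1+\frac{x}{1+x^2}\,. \]
\end{example}

\section{Computability and Continuity}\label{secCont}
\subsection{Borel Representations}
The one-sided representation $\rho^{(d)}_<$ of \cite{Z1} is equivalent
to our $(\rho^{(d)})_<$, since
$\rho^{(d-1)}_>\preceq\rho^{(d)}\preceq\rho^{(d)}_<$
\cite[Lemma~5]{Z1} and a supremum of suprema is a supremum. Thus
\cite[Theorem~11]{Z1} and its extension in \cite{Z2} are the cases
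$\delta=\rho^{(d)}$ of the following result.

\begin{theorem}[First Main Theorem]\label{thFirst}
Let $\delta$ be a Borel linear representation and $f:\IR\to\IR$.
\begin{enumerate}
\item[a)] If $\delta$ is a field representation and $f$ is
  $(\delta\to\delta_<)$--realizable, then $f$ is lower semi-continuous.
\item[b)] If $f$ is $(\delta_<\to\delta_<)$--realizable, then $f$ is
  nondecreasing.
\item[c)] If $f$ is $(\delta\to\delta)$--realizable, then $f$ is
  continuous.
\end{enumerate}
\end{theorem}

Before proving it we show that no hypothesis is superfluous.

\begin{example}\label{exSharp}
Each of the following representations satisfies all hypotheses of
Item~c) except the one named, and computes a discontinuous function.
\begin{description}
\item[Subtraction:] $\rho_<$ supports halving and
  $\Lim(x_n)=\sup_n(x_n-2^{-n})$. It computes $h$ \cite[Example~9]{Z1}.
\item[Halving:] Encode $x$ by a $\rho'$--name together with a Cauchy
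  name of $e^{2\pi ix}$. Subtraction and $\Lim$ work componentwise. From
  the second component one obtains a $\rho'$--name of
  $y=\chi_{\mathbb Z}(x)$, and $e^{2\pi iy}=1$. So $\chi_{\mathbb Z}$ is
  computable.
\item[Fast limits:] $\rhoH$ supports subtraction and halving. It
  computes $h$ \cite[Section~5.1]{Z1}.
\item[Borel:] $\rho^*$ computes $h$ by Example~\ref{exTerm}.
\end{description}
\end{example}

\begin{example}
Linearity does not suffice in Item~a). Consider the continuous injection
$\iota(x):=(e^{2\pi ix/2^k})_{k\in\IN}$ of $\IR$ into the dyadic
solenoid. Let a $\rhoS$--name of $x$ consist of Cauchy names of the
components of $\iota(x)$. Then $u\preceq\rhoS$ iff $\iota\circ u$ is
continuous, so $\rhoS$ is linear. Preimages of compact sets are
relatively closed, so $\rhoS$ is Borel.

On $\dom\rhoS$, let $u_m(p):=1$ for
$p\in K_m:=\rhoS^{-1}\big[[-m,0]\big]$. Otherwise let $u_m(p):=1-2^n$,
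where $n$ is the least length of a prefix of $p$ without extension in
$K_m$. As $\iota(1-2^n)\to\iota(1)$, we have $u_m\preceq\rhoS$. Now
$(1-h)\circ\rhoS=\sup\{0,u_0,u_1,\ldots\}$. So $1-h$ is
$\big(\rhoS\to(\rhoS)_<\big)$--realizable without being lower
semi-continuous.
\end{example}

\subsection{Proof of Theorem~\ref{thFirst}}
In each case we show that a counterexample $f$ leads to a contradiction
with the following claim. The idea of extracting an existential
quantifier from a discontinuity goes back to \person{Grilliot}
\cite{Grilliot}.

\begin{myclaim}\label{clBorel}
If $\gamma$ is a Borel representation, then $\Delta_\gamma$ is not a
$\sigma$--algebra.
\end{myclaim}
\begin{proof}
Choose a Borel set $B\subseteq\Baire$ with
$B\cap\dom\gamma=\{\gamma>0\}$. All members of $\Delta_\gamma$ are
continuous preimages of $B$, so their Borel ranks are bounded. But
$\Delta_\gamma$ contains the clopen sets, and as a $\sigma$--algebra it
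would contain all Borel sets.
\qed\end{proof}

\begin{myclaim}\label{clOpen}
Let $\delta$ be a field representation. If
$\delta^{-1}[E]\in\Sigma_\delta(\dom\delta)$ for some non-open
$E\subseteq\IR$, then $h$ is $\delta$--realizable. If $h$ is
$\delta$--realizable, then $\Sigma_\delta(D)=\Delta_\delta(D)$ is a
$\sigma$--algebra for every $D$.
\end{myclaim}
\begin{proof}
Let $\mathcal T$ be the class of all $E\subseteq\IR$ with
$\delta^{-1}[E]\in\Sigma_\delta(\dom\delta)$. It contains the open sets
and is closed under finite intersections. It is also closed under
preimages by continuous $\varphi:\IR\to\IR$, since
$\varphi\circ\delta=\delta\circ F$ for some continuous $F$.

Suppose $x\in E\in\mathcal T$ and $x_n\to x$ with $x_n\notin E$. Let the
continuous function $g:[0,\infty)\to\IR$ equal $x_n$ on $[2n,2n+1]$ and
be affine in between. Put $\varphi(t):=g(1/t)$ and $\psi(t):=g(1+1/t)$
for $t>0$, and $\varphi(t):=\psi(t):=x$ for $t\leq0$. Both functions are
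continuous, and for each $t>0$ at least one of them takes a value $x_n$.
Hence $(-\infty,0]=\varphi^{-1}[E]\cap\psi^{-1}[E]\in\mathcal T$. So
$h\circ\delta\preceq\delta$ by Lemma~\ref{lemH}b).

The second statement follows from $\chi_{\{u>0\}}=h\circ u$ and
Lemma~\ref{lemH}a+b).
\qed\end{proof}

\begin{proof}[Theorem~\ref{thFirst}a]
By Lemma~\ref{lemH}c), each $E=\{f>r\}$ has
$\delta^{-1}[E]\in\Sigma_\delta(\dom\delta)$. By Claims~\ref{clBorel}
and \ref{clOpen}, $E$ is open.
\qed\end{proof}

\begin{proof}[Theorem~\ref{thFirst}b]
The representation $\gamma:=\delta_<$ is Borel. The class $C_\gamma$ is
closed under adding constants, positive dyadic multiples, and bounded
countable suprema. So $\Delta_\gamma$ is closed under countable unions;
and if $c\chi_A\in C_\gamma$ for one real $c>0$, then for all.
Suppose $a<b$ and $f(a)>f(b)$. For $A\in\Delta_\gamma$ we get
\[ \big(f(a)-f(b)\big)\,\chi_{\Baire\setminus A}
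   \;=\;f\circ\big(a+(b-a)\chi_A\big)-f(b)\;\in\;C_\gamma . \]
Thus $\Delta_\gamma$ is a $\sigma$--algebra, contradicting
Claim~\ref{clBorel}.
\qed\end{proof}

In Item~c) we can neither multiply nor truncate. The next claim makes
truncation unnecessary, even where $f$ has a pole.

\begin{myclaim}\label{clJump}
If $f:\IR\to\IR$ is discontinuous, there are sequences $(x_n)$ and
$(y_n)$ with a common limit $x\in\IR$ such that $f(y_n)-f(x_n)$ has a
finite nonzero limit.
\end{myclaim}
\begin{proof}
Suppose not. Taking $(x_n)$ constant shows that $f$ has a closed graph.
Moreover every $x$ has a compact interval $I$ as a neighborhood such
that $|f(y)-f(z)|\notin[1,2]$ for all $y,z\in I$. Hence
``$|f(y)-f(z)|\leq1$'' is an equivalence relation on $I$. It has
countably many classes, since values from different classes differ by
more than $2$. Each class is closed, being the projection of a compact
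part of the graph. By \person{Sierpi\'nski}'s Theorem
\cite[6.1.27]{Engelking}, a compact interval has no nontrivial countable
partition into closed sets. So there is only one class. Then $f|_I$ is
bounded and has a closed graph, hence is continuous. As $x$ was
arbitrary, $f$ is continuous.
\qed\end{proof}

Multiplication will be replaced by a second difference of $f$ itself,
much as in the universality proofs for neural networks \cite{LLPS}.

\begin{proof}[Theorem~\ref{thFirst}c]
Suppose $f$ is $\delta$--realizable and discontinuous. We show that
$\Delta_\delta$, which is closed under complements, is a
$\sigma$--algebra.

\emph{Intersections.} Since
$f\circ\rho\preceq f\circ\delta\preceq\delta$, the function $f\circ\rho$
is Borel measurable. So is $f$, because
$x\mapsto(2^{-n}\lfloor2^nx\rfloor)_n$ is a Borel choice of
$\rho$--names. Additive Borel functions are continuous
\cite[9.10]{Kechris}. Hence $f-f(0)$ is not additive: there are $a,b$
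with $c:=f(a+b)-f(a)-f(b)+f(0)\neq0$. For $A,B\in\Delta_\delta$,
\[ c\,\chi_{A\cap B}\;=\;f\circ(a\chi_A+b\chi_B)-f\circ(a\chi_A)
   -f\circ(b\chi_B)+f(0)\;\in\;C_\delta , \]
and therefore $A\cap B\in\Delta_\delta$.

\emph{Countable unions.} It now suffices to treat pairwise disjoint
$A_n\in\Delta_\delta$. Take $x_n,y_n\to x$ from Claim~\ref{clJump}, with
$d_n:=f(y_n)-f(x_n)\to d\neq0$. The series
\[ u:=x+\sum_n(x_n-x)\chi_{A_n},\quad
   v:=x+\sum_n(y_n-x)\chi_{A_n},\quad
   w:=\sum_n(d_n-d)\chi_{A_n} \]
converge uniformly, as the $A_n$ are disjoint and the coefficients tend
to $0$. So $u,v,w\in C_\delta$, and
$d\,\chi_{\bigcup_nA_n}=f\circ v-f\circ u-w\in C_\delta$.
Thus $\bigcup_nA_n\in\Delta_\delta$, contradicting Claim~\ref{clBorel}.
\qed\end{proof}

\subsection{All or Nothing}
Without the Borel hypothesis, a field representation may evaluate
discontinuous functions. It then evaluates very many of them.

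\begin{theorem}[Second Main Theorem]\label{thSecond}
Every field representation $\delta$ is of exactly one of the following
two kinds.
\begin{description}
\item[Tame:] A function $f:\IR\to\IR$ is
  \begin{enumerate}
  \item[a)] $(\delta\to\delta_<)$--realizable iff it is lower
    semi-continuous;
  \item[b)] $(\delta_<\to\delta_<)$--realizable iff it is lower
    semi-continuous and nondecreasing;
  \item[c)] $(\delta\to\delta)$--realizable iff it is continuous.
  \end{enumerate}
\item[Wild:] The unrestricted operation $\lim$ and all Borel functions
  are $\delta$--realizable, and $\rho^*\preceq\delta$.
\end{description}
\end{theorem}
\begin{proof}
Suppose $h$ is not $\delta$--realizable. By Claim~\ref{clOpen},
$\delta^{-1}[E]\in\Sigma_\delta(\dom\delta)$ iff $E$ is open. So a) and
c) follow from Lemma~\ref{lemH}b+c). If $f$ is lower semi-continuous and
nondecreasing, then $\{f>r\}=(s,\infty)$ for some
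$s\in[-\infty,\infty]$, and Lemma~\ref{lemH}c) gives
$f\circ\delta_<\preceq\delta_<$. Conversely let $f$ be
$\delta_<$--realizable. By a), $f\circ g$ is then lower semi-continuous
whenever $g$ is. Taking $g(t)=t$ shows that $f$ is lower semi-continuous.
Taking $g=a+(b-a)h$ with $a<b$ shows $f(a)\leq f(b)$.

Suppose $h$ is $\delta$--realizable, so that $\delta$ is not tame. By
Claim~\ref{clOpen}, $C_\delta(D)$ consists of the measurable functions of
a $\sigma$--algebra. It is thus closed under pointwise limits and under
applying Borel functions. Fix $\delta$--names of the rationals and
continuous realizers of the four operations in Example~\ref{exTerm}.
Define a translation $\Phi:\dom\rho^*\to\dom\delta$ by recursion on
terms: a constant is sent to its name, and otherwise
$\Phi(t):=R\langle\Phi(t_0),\Phi(t_1),\ldots\rangle$, where the $t_i$ are
the immediate subterms and $R$ realizes the root label. The root label is
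locally constant and each $t\mapsto t_i$ is continuous. So $\Phi$ is
continuous at $t$ once it is continuous at every $t_i$, and by induction
it is continuous everywhere.
\qed\end{proof}

Thus $\rho^*$ is the least wild field representation. It lies
immediately beyond the reach of Theorem~\ref{thFirst}:

\begin{proposition}\label{proStar}
The graph of $\rho^*$ is co-analytic. A function $f:\IR\to\IR$ is
$\rho^*$--realizable iff it is Borel.
\end{proposition}
\begin{proof}
Every $t\in\Baire$ codes a labelled tree, possibly ill-founded. A
\emph{valuation} assigns to each node the result of applying its label to
the values of its children, or $\bot$ if that result is undefined or a
child has value $\bot$. This is a Borel condition, and a well-founded
tree has exactly one valuation. So $\rho^*(t)=x$ iff $t$ is well-founded
and every valuation has $x$ at the root, which is co-analytic.

If $f$ is $\rho^*$--realizable, then $f\circ\rho=\rho^*\circ F$ with $F$
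continuous. Now $f(x)=y$ iff there are a $\rho$--name $p$ of $x$ and a
valuation of $F(p)$ with $y$ at the root. So $f$ has an analytic graph
and is Borel \cite[14.12]{Kechris}. The converse is part of
Theorem~\ref{thSecond}.
\qed\end{proof}

\section{The Hierarchy of Analytic Representations}\label{secHier}
Iterated limits look like one choice among many for weakening $\rho$.
We now show that, for analytic field representations, they and their
transfinite continuation are the only choice.

\begin{theorem}[Third Main Theorem]\label{thThird}
Let $\delta$ be a field representation such that $\delta^{-1}(0)$ and
$\delta^{-1}(1)$ are analytic. Then $\delta\equiv\rho^{(\alpha)}$ for
exactly one $\alpha<\omega_1$.
\end{theorem}
By Proposition~\ref{proStar}, this is false with ``co-analytic'' in place
of ``analytic''. The proof uses a theorem of \person{Louveau} and
\person{Saint Raymond} \cite{LSR}; see also \cite[Theorem~4.1]{DGHT}.

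\begin{fact}\label{facLSR}
Let $1\leq\xi<\omega_1$, and let $B_0,B_1\subseteq\Baire$ be disjoint
analytic sets. Suppose no $\bS{\xi}$ set contains $B_1$ and misses
$B_0$. Then for every $\bP{\xi}$ set $P\subseteq\Baire$ some continuous
$F:\Baire\to\Baire$ maps $P$ into $B_1$ and its complement into $B_0$.
\end{fact}

\begin{proof}[Theorem~\ref{thThird}]
Put $B_i:=\delta^{-1}(i)$. We first show that
$\delta\preceq\rho^{(\beta)}$ whenever some $\bS{1+\beta}$ set $S$
contains $B_1$ and misses $B_0$. Let $K$ be a compact subset of an open
$V\subseteq\IR$. Choose a continuous $\varphi$ equal to $1$ on $K$ and to
$0$ outside $V$, and write $\varphi\circ\delta=\delta\circ F$ with $F$
continuous. Then
\[ \delta^{-1}[K]\;\subseteq\;F^{-1}[S]\;\subseteq\;\delta^{-1}[V]. \]
As $V$ is a countable union of compact sets, $\delta$ is
$\bS{1+\beta}$--measurable, and (\ref{eqAlpha}) applies.

By Lusin's Separation Theorem some Borel set separates $B_1$ from $B_0$.
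So there is a least $\alpha$ with $\delta\preceq\rho^{(\alpha)}$. For
$\beta<\alpha$ there is no $\bS{1+\beta}$ separator, and
Fact~\ref{facLSR} yields
\begin{equation}\label{eqLower}
\bP{1+\beta}\subseteq\Delta_\delta\qquad\text{for all }\beta<\alpha .
\end{equation}
By Lemma~\ref{lemH}a), $\Sigma_\delta(D)$ therefore contains all
relatively $\bS{1+\alpha}$ subsets of any $D$. Now
Lemma~\ref{lemH}b) gives $\rho^{(\alpha)}\preceq\delta$. Uniqueness was
noted in Example~\ref{exAlpha}.
\qed\end{proof}

For $\delta=\rho_{\mathcal F}$ with $\mathcal F$ analytic, this is a
uniform counterpart of the theorem of Debs and Saint Raymond \cite{DSR}.

\section{Beyond Borel Representations}\label{secBeyond}
It remains to find out which non-Borel field representations are tame.

\subsection{Representations Generated by Bits}
\begin{definition}
Let $b:\subseteq\Baire\to\{0,1\}$ be surjective. Consider tuples
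$\langle e,p_0,p_1,\ldots\rangle$ with all $p_n\in\dom b$, where $e$
codes a possibly empty list of pairs $(s,I)$ of a finite bit string and a
bounded rational open interval. Call $I$ \emph{active} if it is listed
with a prefix $s$ of $b(p_0)b(p_1)\cdots$. The tuple is a
$\rho[b]$--name of $x$ if all active intervals contain $x$ and there are
arbitrarily short ones.
\end{definition}

\begin{lemma}\label{lemBits}
$\rho[b]$ is a $\preceq$--least field representation $\delta$ with
$b\preceq\delta$. The class $\Sigma_{\rho[b]}(D)$ consists of the
countable unions of finite Boolean combinations of sets $A\subseteq D$
with $\chi_A\preceq b$.
\end{lemma}
\begin{proof}
Let $\mathcal S(D)$ be the class of these unions; it contains the clopen
sets. The value of a name lies in an open set $V$ iff some active
interval is contained in $V$. So every $u\in C_{\rho[b]}(D)$ is
$\mathcal S(D)$--measurable.

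Conversely let $u$ be $\mathcal S(D)$--measurable. Countably many sets
$A_n$, with $\chi_{A_n}=b\circ F_n$, suffice to express all $u^{-1}[I]$.
A bit string $s$ determines the \emph{cell}
$\{p\in D\mid\chi_{A_n}(p)=s_n\text{ for all }n<|s|\}$, and each
$u^{-1}[I]$ is a union of cells. Let $e$ list all $(s,I)$ such that the
cell of $s$ lies in $u^{-1}[I]$. Then
$p\mapsto\langle e,F_0(p),F_1(p),\ldots\rangle$ shows $u\preceq\rho[b]$.
All statements now follow from Lemma~\ref{lemH}.
\qed\end{proof}

If $b$ is total, tameness requires no definability at all:

\begin{theorem}\label{thTotal}
For every nonempty $A\subsetneq\Baire$, the representation $\rho[\chi_A]$
is tame.
\end{theorem}

In place of the Borel hierarchy, the proof uses a topological form of
\person{Yablo}'s paradox \cite{Yablo}.

\begin{lemma}\label{lemYablo}
There are no set $U\subseteq\Baire$ and continuous
$G:\Baire^\IN\to\Baire$ such that $G(p_0,p_1,\ldots)\in U$ iff no $p_n$
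belongs to $U$.
\end{lemma}
\begin{proof}
Suppose there are. Then $U\neq\Baire$; fix $z\notin U$. We choose
$k_1<k_2<\cdots$ recursively. Given $k_1,\ldots,k_s$, define
$x^s_s,x^s_{s-1},\ldots,x^s_0\in\Baire$ in this order by
$x^s_n:=G(y^s_n)$, where the sequence $y^s_n$ has $x^s_m$ at position
$k_m$ for $n<m\leq s$ and $z$ elsewhere. If the candidate for $k_{s+1}$
tends to infinity, then $y^{s+1}_n\to y^s_n$ and $x^{s+1}_n\to x^s_n$,
by downward induction on $n\leq s$. So choose $k_{s+1}$ such that
$x^{s+1}_n$ and $x^s_n$ share their first $s$ digits for all $n\leq s$.

Then $x_n:=\lim_sx^s_n$ exists. By continuity $x_n=G(y_n)$, where $y_n$
has $x_m$ at position $k_m$ for all $m>n$ and $z$ elsewhere. Thus
\[ x_n\in U\quad\Longleftrightarrow\quad\forall m>n:\;x_m\notin U . \]
If $x_n\in U$, this gives both $x_{n+1}\notin U$ and $x_{n+1}\in U$. So
no $x_n$ is in $U$, which in turn gives $x_0\in U$: a contradiction.
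\qed\end{proof}

\begin{proof}[Theorem~\ref{thTotal}]
Let $\delta:=\rho[\chi_A]$, and let $U\subseteq\Baire$ be the set of all
tuples with at least one active interval. As $\chi_A$ is total,
$U\in\Sigma_\delta$ by Lemma~\ref{lemBits}. Every $S\in\Sigma_\delta$ is
a continuous preimage of $U$: as in that lemma, write $S$ as a union of
cells and list their strings. If $\delta$ were wild, $\Sigma_\delta$
would be a $\sigma$--algebra by Claim~\ref{clOpen}. It would then contain
$\{\langle p_0,p_1,\ldots\rangle\mid\forall n:p_n\notin U\}$,
contradicting Lemma~\ref{lemYablo}.
\qed\end{proof}

\begin{example}
Limits along a nonprincipal ultrafilter $\mathcal F$ give a tame
representation. Indeed let
$A:=\{p\mid\{n\mid p(n)\neq0\}\in\mathcal F\}$; then
$\chi_A\preceq\rho_{\mathcal F}$. The limit of $(q_n)$ lies in an open
set $V$ iff $\{n\mid q_n\in K\}\in\mathcal F$ for some compact rational
interval $K\subseteq V$. Hence $\rho_{\mathcal F}\equiv\rho[\chi_A]$ by
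Lemma~\ref{lemBits}.
\end{example}

\subsection{The Complete Hierarchy under Determinacy}
The Axiom of Choice rules out a linear hierarchy of all field
representations:

\begin{example}\label{exChoice}
There are $A,B$ such that $\rho[\chi_A]$ and $\rho[\chi_B]$ are
incomparable. By Lemma~\ref{lemBits}, there are only $2^{\aleph_0}$
expressions which might exhibit $A$ as a member of
$\Sigma_{\rho[\chi_B]}$ or vice versa. At a given point, each depends on
countably many values of the other characteristic function. Treat them
in a recursion of length $2^{\aleph_0}$. For an expression for $A$, pick
$p$ with $\chi_A(p)$ still undetermined, fix the relevant values of
$\chi_B$, and define $\chi_A(p)$ so as to refute the expression. Proceed
symmetrically for $B$.
\end{example}

In the rest of this section we therefore work in ZF with Dependent
Choice (DC) and the Axiom of Determinacy (AD). The preceding lemmas,
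claims and theorems need no more choice than DC.

\begin{theorem}[Fourth Main Theorem; ZF+DC+AD]\label{thFourth}
\begin{enumerate}
\item[a)] The $\equiv$--classes of field representations are well-ordered
  by $\preceq$. For $\alpha<\omega_1$, class number $\alpha$ is that of
  $\rho^{(\alpha)}$.
\item[b)] The representations in class number $\xi$ realize a
  discontinuous function iff $\xi$ is a limit ordinal of uncountable
  cofinality. In particular, class number $\omega_1$ is that of $\rho^*$.
\item[c)] A field representation is tame iff it is equivalent to
  $\rho[\chi_A]$ for some nonempty $A\subsetneq\Baire$.
\end{enumerate}
\end{theorem}

For $A,B\subseteq\Baire$ write $A\leW B$ if $\chi_A\preceq\chi_B$, and
$\neg A$ for the complement. We need three classical results.

\begin{fact}[ZF+DC+AD]\label{facWadge}
\begin{enumerate}
\item[a)] For all $A,B$, either $A\leW B$ or $B\leW\neg A$. After
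  identifying each set with its complement, the $\leW$--degrees are
  well-ordered. The position of $A$ is called its \emph{rank}.
\item[b)] If the rank of $A$ is a limit ordinal of uncountable
  cofinality, then $A\not\leW\neg A$.
\item[c)] Let $\Gamma$ be a class of subsets of $\Baire$ closed under
  continuous preimages, and suppose
  $\Gamma\neq\check\Gamma:=\{\neg A\mid A\in\Gamma\}$. Then in at least
  one of the classes $\Gamma$, $\check\Gamma$, any two disjoint members
  can be separated by a set from $\Gamma\cap\check\Gamma$.
\end{enumerate}
\end{fact}
Items a) and b) are due to \person{Wadge}, \person{Martin},
\person{Monk}, \person{Steel} and \person{Van Wesep}; see \cite{VW}.
Item c) is \person{Steel}'s theorem \cite{Steel}. Its application to
level sets of real functions, together with Wadge games for pairs of
sets, follows \cite{Kihara}. The point of the next lemma is that a field
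representation, partial as it is, is determined by the total functions
reducible to it.

\begin{lemma}\label{lemGame}
Let $\gamma$ and $\delta$ be field representations.
\begin{enumerate}
\item[a)] For $v\in C_\gamma$ and $r<s$ there is $A\in\Delta_\gamma$ with
  $\{v\geq s\}\subseteq A\subseteq\{v>r\}$. Hence $\Sigma_\gamma$
  consists of the countable unions of sets from $\Delta_\gamma$.
\item[b)] Let $u:D\to\IR$. If every total $v\preceq u$ belongs to
  $C_\gamma$, then $u\preceq\gamma$.
\item[c)] $\delta\preceq\gamma$ iff $\Delta_\delta\subseteq\Delta_\gamma$.
  If $\delta\not\preceq\gamma$, then $\Sigma_\gamma\subseteq\Delta_\delta$.
\item[d)] If $\Delta_\delta$ is a $\sigma$--algebra, then $\delta$ is wild.
\end{enumerate}
\end{lemma}
\begin{proof}
a) If $\Sigma_\gamma$ is closed under complements, take $A:=\{v>r\}$.
Otherwise apply Fact~\ref{facWadge}c) to $\Gamma=\Sigma_\gamma$, and put
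$m:=(r+s)/2$. Some $A\in\Delta_\gamma$ separates either $\{v\geq s\}$
from $\{v\leq r\}$, or $\{v>m\}$ from $\{v<m\}$. In both cases it is as
required.

b) Fix rationals $r<s$. Players I and II alternately choose natural
numbers, producing $p$ and $q$ respectively. Let $q^-$ arise from $q$ by
deleting all zeros and decreasing the other entries by one. Player II
wins if $p\notin D$, or if $q^-$ is a $\gamma$--name of some
$c\in\{0,1\}$ such that
\[ u(p)\geq s\;\Rightarrow\;c=1\qquad\text{and}\qquad
   u(p)\leq r\;\Rightarrow\;c=0 . \]
Suppose Player I has a winning strategy. It yields a continuous map
$F:\Baire\to D$, $q\mapsto p$. By hypothesis $v:=u\circ F\in C_\gamma$.
Take $A$ as in a) and write $\chi_A=\gamma\circ G$ with $G$ continuous.
Let II play as follows. When her finite sequence so far has $k$ nonzero
entries, she plays $j+1$ if all its extensions $q'$ satisfy $G(q')(k)=j$,
and $0$ if there is no such $j$. Since $G$ is continuous at the resulting
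$q$, she plays infinitely many nonzero entries, and $q^-=G(q)$. So
$\gamma(q^-)=\chi_A(q)$ and she wins, a contradiction.

By AD, Player II has a winning strategy. It makes $p\mapsto q^-$
continuous on $D$, and so provides $A_{r,s}\in\Delta_\gamma(D)$ with
$\{u\geq s\}\subseteq A_{r,s}\subseteq\{u>r\}$. Now
$\{u>r\}=\bigcup_{s>r}A_{r,s}$ and
$\{u<s\}=\bigcup_{r<s}(D\setminus A_{r,s})$. Hence $u\preceq\gamma$ by
Lemma~\ref{lemH}b).

c) If $\Delta_\delta\subseteq\Delta_\gamma$, then
$\Sigma_\delta\subseteq\Sigma_\gamma$ by a), so
$C_\delta\subseteq C_\gamma$, and $\delta\preceq\gamma$ by b). The
converse is clear. If $\delta\not\preceq\gamma$, there is thus some
$B\in\Delta_\delta\setminus\Delta_\gamma$, and after complementing if
necessary $B\notin\Sigma_\gamma$. Every $S\in\Sigma_\gamma$ then has
$B\not\leW S$, hence $S\leW\neg B$ and $S\in\Delta_\delta$.

d) By a), $\Sigma_\delta=\Delta_\delta$. Every total
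$v\preceq h\circ\delta$ is $\chi_{\{w>0\}}$ for some $w\in C_\delta$ and
so belongs to $C_\delta$. By b), $h\circ\delta\preceq\delta$.
\qed\end{proof}

\begin{proof}[Theorem~\ref{thFourth}]
a) Each $\Delta_\delta$ is closed under complements and continuous
preimages, so it consists of all sets of rank below some ordinal. The
well-ordering follows by Lemma~\ref{lemGame}c). Suppose $\delta$ reduces
to some $\rho^{(\alpha)}$, with $\alpha$ least. For $\beta<\alpha$,
Lemma~\ref{lemGame}c) gives
$\bS{1+\beta}=\Sigma_{\rho^{(\beta)}}\subseteq\Delta_\delta$. This is
(\ref{eqLower}) up to complements, so $\delta\equiv\rho^{(\alpha)}$ as
before. The $\rho^{(\alpha)}$ thus form an initial segment.

b+c) Let $\delta$ be in class number $\xi$. For $\eta\leq\xi$ let
$\Delta_\eta$ and $\Sigma_\eta$ be the classes of sets belonging to class
number $\eta$. By Theorem~\ref{thTotal} it suffices to show that $\delta$
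is wild if $\xi$ has uncountable cofinality, and equivalent to some
$\rho[\chi_A]$ otherwise.

\emph{Case 1: $\xi=0$.} Take for $A$ a nontrivial clopen set.

\emph{Case 2: $\xi$ is a successor or has cofinality $\omega$.} Write
$\xi=\sup_n(\eta_n+1)$ and choose
$A_n\in\Delta_\xi\setminus\Delta_{\eta_n}$. Gluing their reductions shows
that $A:=\{n^\frown p\mid p\in A_n\}\in\Delta_\xi$. So
$\rho[\chi_A]\preceq\delta$ by Lemma~\ref{lemBits}. Since $A_n\leW A$,
the number of $\rho[\chi_A]$ exceeds every $\eta_n$. Hence
$\rho[\chi_A]\equiv\delta$.

\emph{Case 3: $\xi$ has uncountable cofinality.} Put
$\Lambda:=\bigcup_{\eta<\xi}\Delta_\eta$. Countably many members of
$\Lambda$ lie in a single $\Delta_\eta$, and their union lies in
$\Sigma_\eta\subseteq\Delta_{\eta+1}$ by Lemma~\ref{lemGame}c). So
$\Lambda$ is a $\sigma$--algebra. By Lemma~\ref{lemGame}d) it remains to
prove $\Delta_\xi=\Lambda$.

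Suppose not. Since the $\Delta_\eta$ increase strictly, the ranks of the
members of $\Lambda$ form an ordinal $\lambda$ of uncountable cofinality.
Take $A\in\Delta_\xi$ of rank $\lambda$ and define the partial bit
encoding
\[ b\langle p,q\rangle:=
   \begin{cases}1&\text{if }p\in A\text{ and }q\notin A,\\
                0&\text{if }p\notin A\text{ and }q\in A.\end{cases} \]
A set $B\subseteq\Baire$ satisfies $\chi_B\preceq b$ iff $B\leW A$ and
$B\leW\neg A$. By Fact~\ref{facWadge}a+b), this holds iff $B$ has rank
below $\lambda$, that is, iff $B\in\Lambda$. As $\Lambda$ is a
$\sigma$--algebra, Lemma~\ref{lemBits} gives
$\Sigma_{\rho[b]}=\Delta_{\rho[b]}=\Lambda$. So the number of $\rho[b]$
exceeds every $\eta<\xi$. Then $\delta\preceq\rho[b]$ and
$\Delta_\xi\subseteq\Lambda$, a contradiction.

Finally, class number $\omega_1$ is now the least wild one, and by
Theorem~\ref{thSecond} that is the class of $\rho^*$.
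\qed\end{proof}

\section{Conclusion}
Continuity of hypercomputable real functions is not a peculiarity of
iterated limits. For any Borel encoding it follows from subtraction,
halving and fast limits. The encodings $\rho_<$ and $\rhoH$ evaluate
Heaviside's function at the price of one of these operations. If fast
limits and all field operations are to be kept, then evaluating a single
discontinuous function means evaluating every Borel function. Under
determinacy this happens on level $\omega_1$, ceases on level
$\omega_1+1$, and recurs exactly at the ordinals of uncountable
cofinality.

Our classifications are up to continuous translation, that is, relative
to oracles. We have not classified field representations up to computable
translation, nor the linear representations.

\end{document}
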